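\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\Ch}{\mathsf{Ch}}
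\newcommand{\AlgLat}{\mathsf{AlgLat}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\da}{{\downarrow}}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Spcnt}{Spcnt}

\title{Every algebraic lattice is a lattice of thick subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete lattice is the lattice of thick subcategories of an essentially small triangulated category if and only if it is algebraic. This answers a question of Gratz and Stevenson. The realization works over any field and is functorial, so it applies to arbitrary diagrams of lattices. We deduce exactly which spaces arise from distributive lattices of thick subcategories, and show that every sober space is the non-tensor spectrum of a dg algebra.
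\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose someone draws a lattice and claims that it is the lattice $\Thick(\sfK)$ of thick subcategories of an essentially small triangulated category $\sfK$. Could one tell, from the lattice alone, that they are wrong? There is one easy test. Building an object from others takes finitely many steps, so $\Thick(\sfK)$ is \emph{algebraic}: each of its elements is a join of compact ones. The known classifications might lead one to expect further tests. They produce highly structured lattices, such as the Thomason subsets of a scheme \cite{Thomason} or lattices of non-crossing partitions \cite{KrauseReport,GZ}.

Gratz and Stevenson \cite{GS} began the study of these lattices in general. Their first main theorem says that if $\Thick(\sfK)$ is distributive, then it is the lattice of open subsets of a sober space. They ask which complete lattices have the form $\Thick(\sfK)$ \cite[\S8.1]{GS}, and they observe that all coherent frames do, by the theorems of Hochster \cite{Hochster} and Thomason \cite{Thomason}. One can get somewhat further with von Neumann regular rings, for which thick subcategories of perfect complexes correspond to two-sided ideals. Extending work of Bergman, Wehrung \cite{Wehrung} realized every distributive algebraic lattice with at most $\aleph_1$ compact elements as the ideal lattice of such a ring. That route ends there, since these ideal lattices are always distributive and the bound $\aleph_1$ is sharp. Later work has produced distributive sublattices of $\Thick(\sfK)$ \cite{KrauseCentral} and criteria for distributivity for finite dimensional algebras and for schemes \cite{GSOre,JS}. We know of no earlier general realization theorem for non-distributive lattices, even finite ones.

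We show that the easy test is the only one. Fix a field $k$.

\begin{thm*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
A complete lattice $L$ is isomorphic to $\Thick(\sfK)$ for some essentially small triangulated category $\sfK$ if and only if $L$ is algebraic. One can take $\sfK$ to be the homotopy category of a pretriangulated dg category over $k$ which depends functorially on $L$, with respect to all maps preserving joins and compact elements. If the top of $L$ is compact, then $L\cong\Thick(\Dperf(R))$ for a dg $k$-algebra $R$.
\end{thm*}

In particular every finite lattice occurs. The maps in the theorem are the right ones, because any exact functor induces a map preserving joins and compact elements. So there are no hidden constraints on diagrams of lattices of thick subcategories either.

Restricting to distributive lattices turns the theorem of Gratz and Stevenson into a classification. We can also determine the range of their non-tensor spectrum $\Spcnt\sfK$, a sober space which is defined without any distributivity hypothesis.

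\begin{thm*}[Corollary~\ref{cor:distributive} and Theorem~\ref{thm:sober}]
The distributive lattices of the form $\Thick(\sfK)$ are exactly the lattices of open subsets of sober spaces with a basis of quasi-compact opens. Without the distributivity requirement, every sober space is homeomorphic to $\Spcnt\Dperf(R)$ for some dg $k$-algebra $R$.
\end{thm*}

Here is the idea of the proof. It is easy to find a category whose objects are labelled, compatibly with triangles, by the compact elements of $L$. We want objects with the same label to generate the same thick subcategory. Given two such objects $X$ and $Y$, we glue on a copy of $\Db(kA_3)$ so that, modulo objects labelled $0$, the object $Y$ is built from three copies of $X$. The difficulty is that gluing creates many new objects, and all of them need labels. The key point (Lemma~\ref{lem:square} and Proposition~\ref{prop:extend}) is that linear algebra in $\Db(kA_3)$ supplies an explicit formula for these labels. We then repeat the process countably many times and kill the objects labelled $0$.

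The outline of this argument is borrowed from universal algebra. The theorem is an analogue of the Gr\"atzer--Schmidt theorem on congruence lattices \cite{GrSch} and of T\r{u}ma's theorem on intervals in subgroup lattices \cite{Tuma}. The strategy of extending a lattice-valued distance while repeatedly attaching small cells is that of J\'onsson \cite{Jonsson} and Pudl\'ak \cite{Pudlak}. The gluing is the usual gluing of dg categories along a bimodule, as in \cite{KL}, and our presentations of objects are modelled on Waldhausen's Mayer--Vietoris presentations \cite{Waldhausen}. We use none of the theorems of these papers.

After two sections of preliminaries, Sections~\ref{sec:square}--\ref{sec:main} prove the first theorem and Section~\ref{sec:spaces} proves the second. We finish with examples and with two refinements that we have not been able to settle. In particular, we do not know whether the dg algebra $R$ can be replaced by an ordinary ring.

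\section{Preliminaries on lattices and supports}

\subsection{Algebraic lattices}

By a \emph{semilattice} we mean a poset with all finite joins, including a least element $0$. Maps of semilattices preserve finite joins. An \emph{ideal} of a semilattice $S$ is a downward closed subset which is closed under finite joins, and so contains $0$. The ideals form a complete lattice $\Id(S)$. We write $\da s$ for the ideal $\{t\mid t\leq s\}$. Note that an element of $S$ is determined by the set of ideals containing it.

An element $c$ of a complete lattice is \emph{compact} if whenever $c\leq\bigvee_j l_j$ it lies below the join of finitely many $l_j$. The lattice is \emph{algebraic} if every element is a join of compact elements. Let $\AlgLat$ be the category of algebraic lattices and maps preserving arbitrary joins and compact elements. It is standard that $S\mapsto\Id(S)$ is an equivalence from semilattices to $\AlgLat$. A map $\varphi\colon S\to S'$ goes to the join preserving map with $\da s\mapsto\da\varphi(s)$, and a quasi-inverse is given by taking compact elements.

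\subsection{Supports}

All triangulated categories are essentially small, and thick subcategories are closed under isomorphisms. We recall from \cite[\S3 and \S4.4]{GS} that $\Thick(\sfK)$ is algebraic, with compact elements the subcategories $\thick(X)$ generated by one object. An exact functor $f\colon\sfK\to\sfK'$ induces a join preserving map
\[
\Thick(f)\colon\Thick(\sfK)\longrightarrow\Thick(\sfK'),\qquad \thick(X)\longmapsto\thick(fX).
\]
Thus $\Thick$ is a functor with values in $\AlgLat$.

\begin{defn}
A \emph{support} on $\sfK$ with values in a semilattice $S$ is a function $\sigma\colon\Ob\sfK\to S$ such that
\[
\sfK_I=\{X\in\sfK\mid\sigma(X)\in I\}
\]
is thick for every ideal $I$ of $S$. We write $\sfK_0$ for $\sfK_{\{0\}}$.
\end{defn}

Equivalently, $\sigma$ is invariant under isomorphisms and shifts, sends finite direct sums to joins, and satisfies $\sigma(Y)\leq\sigma(X)\vee\sigma(Z)$ for every triangle $X\to Y\to Z$. These are the axioms for a support datum in \cite[\S5.4]{GS} and \cite{BO}. See \cite{KrauseStone} for the semilattice point of view.

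\section{Preliminaries on dg categories}\label{sec:dg}

Our dg categories are small and $k$-linear, except for the dg category $\Ch$ of all complexes of vector spaces. We write $[\cA]$ for the homotopy category $H^0(\cA)$. Graded vector spaces are regarded as complexes with zero differential. If $V$ is a finite dimensional graded vector space and $X$ is an object of a $k$-linear triangulated category, then $V\otimes X$ is the corresponding finite sum of shifts of $X$. We need three standard facts.

\subsection{Twisted complexes}

Let $\Tw\cA$ be the dg category of one-sided twisted complexes over $\cA$ \cite{BK}. It contains $\cA$ as a full dg subcategory and is strictly functorial in $\cA$. The category $[\Tw\cA]$ is triangulated and is generated by $\cA$ under shifts and cones. One calls $\cA$ \emph{pretriangulated} if $[\cA]\to[\Tw\cA]$ is an equivalence. For instance, $\Tw\cA$ is always pretriangulated. A dg functor between pretriangulated dg categories induces an exact functor on homotopy categories.

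\subsection{Functors to complexes}

A dg functor $F\colon\cA\to\Ch$ extends to $\Tw\cA$ by totalization, naturally in $\cA$. For $U\in\Tw\cA$ we write $F^*(U)$ for the total cohomology of $F(U)$. The functor $F^*$ commutes with shifts and takes triangles in $[\Tw\cA]$ to long exact sequences. Hence its kernel is thick, and $F^*(\cone u)=0$ if and only if $F^*(u)$ is bijective.

\subsection{Quotients}

Let $\cA$ be pretriangulated and let $\cN$ be a full dg subcategory such that $[\cN]$ is thick. The Drinfeld quotient $\cA/\cN$ is obtained by freely adjoining a contracting homotopy for each object of $\cN$. It has the same objects as $\cA$ and is strictly functorial in the pair $(\cA,\cN)$. Since we work over a field, it is pretriangulated and $[\cA/\cN]$ is equivalent to the Verdier quotient $[\cA]/[\cN]$; see \cite[\S3]{Drinfeld}. Taking preimages identifies $\Thick([\cA]/[\cN])$ with the lattice of thick subcategories of $[\cA]$ containing $[\cN]$ \cite[II.2.3.1]{Verdier}.

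\begin{defn}
A \emph{supported dg category} is a triple $(\cA,S,\sigma)$, where $\cA$ is a pretriangulated dg category and $\sigma$ is a support on $[\cA]$ with values in the semilattice $S$. A \emph{morphism} $(\cA,S,\sigma)\to(\cA',S',\sigma')$ consists of a dg functor $f\colon\cA\to\cA'$ and a semilattice map $\varphi\colon S\to S'$ such that $\sigma'f=\varphi\sigma$ on objects.
\end{defn}

For an ideal $I$ of $S$, we write $\cA_I$ for the full dg subcategory of objects with support in $I$.

\section{Sides and diagonals}\label{sec:square}

Our aim is to force objects with equal support to generate the same thick subcategory. The naive way to do this would be to make them isomorphic. We first explain why that fails.

\begin{rem}
Let $S$ be the pentagon, with elements $0<m<n<1$ and a fifth element $l$ which is a complement to both $m$ and $n$. Suppose we have a support and triangles $X\to A\to C$ and $Y\to A'\to C'$ whose terms have supports $(1,n,l)$ and $(1,l,m)$ respectively. This is easily arranged in $\Db(kA_2)\oplus\Db(kA_2)$. If $X$ and $Y$ were isomorphic, the homotopy pushout $Z$ of $A\leftarrow X\to A'$ would sit in triangles $A\to Z\to C'$ and $A'\to Z\to C$. Then $\sigma(Z)\leq n\wedge l=0$, and so $n=\sigma(A)\leq\sigma(C')=m$, which is false. Hence no support preserving functor can identify $X$ with $Y$.
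\end{rem}

Instead we will make $X,X,X$ and $Y$ the four sides of a square. Let $A_3$ be the quiver $1\to2\to3$. Fix a small pretriangulated dg category $\cG$ with $[\cG]\simeq\Db(kA_3)$, say a skeleton of the bounded complexes of finite dimensional projective representations. The category $[\cG]$ is Krull--Schmidt. Its indecomposables are the shifts of the six representations $[a,b]$, for $1\leq a\leq b\leq3$, having $k$ at the vertices $a,\dots,b$ and identity maps between them. We divide these into four \emph{sides} and two \emph{diagonals}:
\begin{gather*}
G_0=[1,3],\qquad G_1=[1,1],\qquad G_2=[2,2],\qquad G_3=[3,3],\\
D_1=[1,2],\qquad D_2=[2,3].
\end{gather*}
The composition series of $G_0$ shows that
\begin{equation}\label{eq:square}
G_0\in\thick(G_1,G_2,G_3).
\end{equation}
Define a dg functor
\[
M=\cG(D_1\oplus D_2,-)\colon\cG\longrightarrow\Ch .
\]

\begin{lem}\label{lem:ghost}
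For each $i$, both $\Hom^*(G_i,G_i)$ and $M^*(G_i)$ are one dimensional. If $i\neq j$, then $M^*$ kills every morphism from a shift of $G_i$ to a shift of $G_j$.
\end{lem}

\begin{proof}
Indecomposable representations of $A_3$ are exceptional, so $\Hom^*(G_i,G_i)=k$. The representation $D_2$ is projective and $D_1$ has the projective resolution $[3,3]\to[1,3]$. So for a representation $B=(B_1\to B_2\to B_3)$ we have $\Hom^*(D_2,B)=B_2$, while $\Hom^*(D_1,B)$ is the cohomology of the two-term complex $B_1\to B_3$. It follows that $\Hom^*(D_t,G_i)$ is one dimensional if $i\equiv t\pmod 2$ and is zero otherwise. This proves the first sentence.

If $i$ and $j$ have different parity, then each $\Hom^*(D_t,-)$ vanishes on one of $G_i$ and $G_j$, and the second claim follows. If $i\neq j$ have the same parity, then $\Hom^*(G_i,G_j)=0$. Indeed, $G_0$ is the projective at $1$ and the injective at $3$, and $G_2$ vanishes at both vertices. The simples $G_1$ and $G_3$ sit at non-adjacent vertices.
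\end{proof}

\begin{lem}\label{lem:square}
Let $V_0,\dots,V_3$ be finite dimensional graded vector spaces and let
\[
\beta\colon\bigoplus_{i=0}^3V_i\otimes G_i\longrightarrow B
\]
be a morphism in $[\cG]$ such that $M^*(\beta)$ is surjective. Then there are graded decompositions $V_i=V_i'\oplus V_i''$ such that $M^*(\beta)$ is zero on $M^*(\bigoplus_iV_i'\otimes G_i)$ and maps $M^*(\bigoplus_iV_i''\otimes G_i)$ bijectively onto $M^*(B)$.
\end{lem}

\begin{proof}
Suppose that a shift of a diagonal is a summand of $B$. By surjectivity of $M^*(\beta)$ its inclusion lifts along $\beta$. It is then a summand of $\bigoplus_iV_i\otimes G_i$, contradicting the Krull--Schmidt property. So we may assume that $B=\bigoplus_i\overline V_i\otimes G_i$ for some graded vector spaces $\overline V_i$.

By Lemma~\ref{lem:ghost} the component $V_i\otimes G_i\to\overline V_i\otimes G_i$ of $\beta$ has the form $b_i\otimes\id$ for a graded linear map $b_i$, and the remaining components are killed by $M^*$. Thus $M^*(\beta)=\bigoplus_ib_i\otimes\id_{M^*(G_i)}$. As $M^*(G_i)\neq0$, each $b_i$ is surjective. Take $V_i'=\ker b_i$ and let $V_i''$ be any graded complement.
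\end{proof}

\section{Gluing on squares}\label{sec:gluing}

Throughout this section $(\cA,S,\sigma)$ is a supported dg category.

\subsection{The construction}

\begin{con}\label{con:plus}
Let $\Lambda$ be the set of pairs $(X,Y)$ of objects of $\cA$ with $\sigma(X)=\sigma(Y)$. For $\lambda=(X,Y)\in\Lambda$ set
\[
a_\lambda=\sigma(X),\qquad X_{\lambda,0}=Y,\qquad X_{\lambda,1}=X_{\lambda,2}=X_{\lambda,3}=X,
\]
and let $\cG_\lambda$ be a copy of $\cG$, with sides $G_{\lambda,i}$. Let $\cC$ be the disjoint union of $\cA$ and all the $\cG_\lambda$, with zero morphism complexes between different pieces.

Let $\cB$ be obtained from $\cC$ by adjoining objects $E_{\lambda,i}$, for $\lambda\in\Lambda$ and $0\leq i\leq3$, with
\[
\cB(E_{\lambda,i},E_{\lambda,i})=k,\qquad \cB(E_{\lambda,i},C)=\cC(X_{\lambda,i},C)\oplus\cC(G_{\lambda,i},C)\quad\text{for }C\in\cC.
\]
All other morphism complexes involving a new object are zero, and composition is induced by that of $\cC$. The identities of $X_{\lambda,i}$ and $G_{\lambda,i}$ give closed morphisms of degree zero
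\[
X_{\lambda,i}\xleftarrow{\ x_{\lambda,i}\ }E_{\lambda,i}\xrightarrow{\ g_{\lambda,i}\ }G_{\lambda,i}.
\]
We define $\cA^+=\Tw\cB$. It contains $\cA$ and each $\cG_\lambda$ as full dg subcategories.
\end{con}

\begin{lem}\label{lem:presentation}
Every $U\in[\cA^+]$ fits into a triangle
\begin{equation}\label{eq:presentation}
\bigoplus_{\lambda\in\Lambda_0}V_\lambda\longrightarrow A\oplus\bigoplus_{\lambda\in\Lambda_0}B_\lambda\longrightarrow U,
\qquad V_\lambda=\bigoplus_{i=0}^3V_{\lambda,i}\otimes E_{\lambda,i},
\end{equation}
where $\Lambda_0\subseteq\Lambda$ is finite, $A\in\cA$, $B_\lambda\in\cG_\lambda$, and the $V_{\lambda,i}$ are finite dimensional graded vector spaces. The components $V_\lambda\to B_\mu$ vanish for $\lambda\neq\mu$. The components $V_\lambda\to A$ and $V_\lambda\to B_\lambda$ are obtained by precomposing morphisms
\[
\alpha_\lambda\colon\bigoplus_iV_{\lambda,i}\otimes X_{\lambda,i}\longrightarrow A,\qquad
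\beta_\lambda\colon\bigoplus_iV_{\lambda,i}\otimes G_{\lambda,i}\longrightarrow B_\lambda
\]
in $[\cA]$ and $[\cG_\lambda]$ with $\bigoplus_i\id\otimes x_{\lambda,i}$ and $\bigoplus_i\id\otimes g_{\lambda,i}$ respectively.
\end{lem}

\begin{proof}
The categories $[\cA]$ and $[\cG_\lambda]$ are triangulated and mutually orthogonal. So the triangulated subcategory $\mathsf C$ that they generate consists of the finite sums $A\oplus\bigoplus B_\lambda$. The $E_{\lambda,i}$ are exceptional and mutually orthogonal, so the triangulated subcategory $\mathsf E$ that they generate consists of finite sums of their shifts. We have $\Hom(\mathsf C,\mathsf E)=0$, and $\mathsf C$ and $\mathsf E$ together generate $[\cA^+]$ under shifts and cones. They therefore form a semiorthogonal decomposition, and $U$ lies in a triangle $C\to U\to E$ with $C\in\mathsf C$ and $E\in\mathsf E$. Rotating gives \eqref{eq:presentation}. The claims about components are immediate from the definition of $\cB(E_{\lambda,i},-)$.
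\end{proof}

\subsection{Test functors}

We will extend $\sigma$ to $\cA^+$ by recording which functors from a suitable family kill a given object.

\begin{defn}
Let $I$ be an ideal of $S$. A dg functor $F\colon\cB\to\Ch$ is an \emph{$I$-test functor} if:
\begin{itemize}
\item[(T1)] for $A\in\cA$ we have $F^*(A)=0$ if and only if $\sigma(A)\in I$;
\item[(T2)] all $F(x_{\lambda,i})$ and $F(g_{\lambda,i})$ are quasi-isomorphisms;
\item[(T3)] the restriction of $F$ to $\cG_\lambda$ is $M(-)\otimes W_\lambda$ for a graded vector space $W_\lambda$, which is zero if and only if $a_\lambda\in I$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:test}
For every ideal $I$ there is an $I$-test functor.
\end{lem}

\begin{proof}
Define a dg functor $N\colon\cA\to\Ch$ by
\[
N(A)=\bigoplus_{C\in\Ob\cA}(\cA/\cA_I)(C,A).
\]
Then $N^*(A)=0$ precisely when $A$ is zero in $[\cA]/[\cA]_I$. Since $[\cA]_I$ is thick, this happens precisely when $\sigma(A)\in I$.

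Choose an infinite cardinal $\kappa$ bounding the dimensions of all the $N^*(A)$, and let $\Omega$ be a graded vector space of dimension $\kappa$ in every degree. Then $H\otimes\Omega\cong\Omega$ for every non-zero graded vector space $H$ of total dimension at most $\kappa$. Put $W_\lambda=0$ if $a_\lambda\in I$ and $W_\lambda=\Omega$ otherwise, and set
\[
F|_{\cA}=N(-)\otimes\Omega,\qquad F|_{\cG_\lambda}=M(-)\otimes W_\lambda,\qquad F(E_{\lambda,i})=W_\lambda.
\]
By the Yoneda lemma, completing these data to a dg functor on $\cB$ amounts to choosing arbitrary chain maps
\[
F(x_{\lambda,i})\colon W_\lambda\to F(X_{\lambda,i}),\qquad F(g_{\lambda,i})\colon W_\lambda\to F(G_{\lambda,i}).
\]
Both targets have cohomology isomorphic to $W_\lambda$. For the first this holds because $\sigma(X_{\lambda,i})=a_\lambda$, and for the second because $M^*(G_i)$ is one dimensional. Since $k$ is a field, we can choose both maps to be quasi-isomorphisms.
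\end{proof}

\subsection{Extending the support}

The next result is the heart of the proof. It says that whether an $I$-test functor kills $U$ is governed by a single element of $S$, which depends on neither $I$ nor the functor.

\begin{prop}\label{prop:extend}
There is a unique support $\sigma^+$ on $[\cA^+]$ with values in $S$ such that, for every ideal $I$, every $I$-test functor $F$, and every $U\in\cA^+$,
\begin{equation}\label{eq:test}
F^*(U)=0\quad\Longleftrightarrow\quad\sigma^+(U)\in I.
\end{equation}
It extends $\sigma$. If $X,Y\in\cA$ satisfy $\sigma(X)=\sigma(Y)$, then any thick subcategory of $[\cA^+]$ containing $X$ and $[\cA^+]_0$ contains $Y$.
\end{prop}

\begin{proof}
Choose a presentation of $U$ as in Lemma~\ref{lem:presentation}. Call $\lambda\in\Lambda_0$ \emph{good} if $M^*(\beta_\lambda)$ is surjective, and \emph{bad} otherwise. For each good $\lambda$ choose decompositions $V_{\lambda,i}=V'_{\lambda,i}\oplus V''_{\lambda,i}$ as in Lemma~\ref{lem:square}. Restricting the $\alpha_\lambda$ gives a morphism in $[\cA]$
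\[
\alpha'\colon\bigoplus_{\lambda\text{ good}}\ \bigoplus_iV'_{\lambda,i}\otimes X_{\lambda,i}\longrightarrow A,
\]
and we set
\begin{equation}\label{eq:formula}
\sigma^+(U)=\sigma(\cone\alpha')\vee\bigvee_{\lambda\text{ bad}}a_\lambda .
\end{equation}
No ideal was involved in these choices.

Now let $F$ be an $I$-test functor. We have $F^*(U)=0$ if and only if the map
\[
\theta\colon\bigoplus_{\lambda\in\Lambda_0}F^*(V_\lambda)\longrightarrow F^*(A)\oplus\bigoplus_{\lambda\in\Lambda_0}F^*(B_\lambda)
\]
induced by \eqref{eq:presentation} is bijective. By (T2) and (T3), the component $F^*(V_\lambda)\to F^*(B_\lambda)$ is identified with $M^*(\beta_\lambda)\otimes\id_{W_\lambda}$. No other summand of the source maps non-trivially to $F^*(B_\lambda)$.

Suppose that $a_\lambda\notin I$ for some bad $\lambda$. Then $W_\lambda\neq0$, so $M^*(\beta_\lambda)\otimes\id_{W_\lambda}$ is not surjective, and neither is $\theta$. In this case both sides of \eqref{eq:test} are false.

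Suppose instead that $a_\lambda\in I$ for all bad $\lambda$. For these $\lambda$ we have $W_\lambda=0$, so $F^*(V_\lambda)=0=F^*(B_\lambda)$ and they contribute nothing to $\theta$. Let $V'$ and $V''$ be the sums, over all good $\lambda$ and all $i$, of the objects $V'_{\lambda,i}\otimes E_{\lambda,i}$ and $V''_{\lambda,i}\otimes E_{\lambda,i}$ respectively. By Lemma~\ref{lem:square}, the map $\theta$ takes the form
\[
\begin{pmatrix}\theta'&*\\0&\theta''\end{pmatrix}\colon F^*(V')\oplus F^*(V'')\longrightarrow F^*(A)\oplus\bigoplus_{\lambda\text{ good}}F^*(B_\lambda)
\]
with $\theta''$ bijective. By (T2), $\theta'$ is identified with $F^*(\alpha')$. So $\theta$ is bijective if and only if $F^*(\cone\alpha')=0$, which by (T1) means that $\sigma(\cone\alpha')\in I$. This proves \eqref{eq:test}.

By Lemma~\ref{lem:test} every ideal has a test functor. Hence \eqref{eq:test} determines which ideals contain $\sigma^+(U)$, so $\sigma^+(U)$ is unique and independent of our choices. It also exhibits $[\cA^+]_I$ as the kernel of some $F^*$. This kernel is thick, so $\sigma^+$ is a support. It extends $\sigma$ by (T1).

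Finally, let $\lambda=(X,Y)$. Applying (T2) with $I=\{0\}$ shows that the cones of $x_{\lambda,i}$ and $g_{\lambda,i}$ lie in $[\cA^+]_0$. A thick subcategory containing $[\cA^+]_0$ therefore contains $X_{\lambda,i}$ if and only if it contains $G_{\lambda,i}$. If it contains $X$, then it contains $G_{\lambda,1},G_{\lambda,2},G_{\lambda,3}$, hence $G_{\lambda,0}$ by \eqref{eq:square}, and hence $Y$.
\end{proof}

\begin{lem}\label{lem:functorial}
The assignment $(\cA,S,\sigma)\mapsto(\cA^+,S,\sigma^+)$ is an endofunctor of the category of supported dg categories, and the inclusion $\cA\to\cA^+$ is natural.
\end{lem}

\begin{proof}
Let $(f,\varphi)\colon(\cA,S,\sigma)\to(\cA',S',\sigma')$ be a morphism, and use primes for the data attached to the target. If $\lambda=(X,Y)\in\Lambda$, then $f\lambda=(fX,fY)$ lies in $\Lambda'$ and $a_{f\lambda}=\varphi(a_\lambda)$. Define a dg functor $\cB\to\cB'$ by using $f$ on $\cA$ and the identity $\cG_\lambda\to\cG_{f\lambda}$, and by sending $E_{\lambda,i},x_{\lambda,i},g_{\lambda,i}$ to $E_{f\lambda,i},x_{f\lambda,i},g_{f\lambda,i}$. Passing to twisted complexes gives $f^+\colon\cA^+\to(\cA')^+$. It extends $f$, and its formation respects identities and composition.

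If $F$ is an $I'$-test functor on $\cB'$, then its composite with $\cB\to\cB'$ satisfies (T1)--(T3) for the ideal $\varphi^{-1}(I')$. So by \eqref{eq:test}, for every ideal $I'$ of $S'$,
\[
(\sigma')^+(f^+U)\in I'\quad\Longleftrightarrow\quad F^*(f^+U)=0\quad\Longleftrightarrow\quad\varphi(\sigma^+(U))\in I'.
\]
Hence $(\sigma')^+f^+=\varphi\sigma^+$.
\end{proof}

\section{Everything that can occur does}\label{sec:main}

\subsection{Making a support classify}

Given a supported dg category $(\cA,S,\sigma)$, put $\cA^{(0)}=\cA$ and $\cA^{(n+1)}=(\cA^{(n)})^+$, and let $\cA^\infty$ be the union of this chain of full dg subcategories. A twisted complex involves finitely many objects, so $\cA^\infty$ is pretriangulated. By Proposition~\ref{prop:extend} the supports on the $\cA^{(n)}$ assemble to a support on $[\cA^\infty]$, which we again call $\sigma$. Define
\[
Q\cA=\cA^\infty/(\cA^\infty)_0 .
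\]
Semilattice maps preserve $0$, so Lemma~\ref{lem:functorial} makes $Q$ a functor from supported dg categories to pretriangulated dg categories. It comes with a natural dg functor $\cA\to Q\cA$.

\begin{thm}\label{thm:classify}
If $\sigma\colon\Ob\cA\to S$ is surjective, then there is an isomorphism
\[
\Id(S)\xrightarrow{\ \sim\ }\Thick([Q\cA])
\]
which sends $\da\sigma(U)$ to $\thick(U)$ for every object $U$ of $\cA^\infty$. It is natural for morphisms between supported dg categories with surjective supports.
\end{thm}

\begin{proof}
Write $\sfK=[\cA^\infty]$, and identify $\Thick([Q\cA])$ with the lattice of thick subcategories of $\sfK$ containing $\sfK_0$. The map is $I\mapsto\sfK_I$. As $\sigma$ is surjective, $\sfK_I\subseteq\sfK_J$ if and only if $I\subseteq J$.

Let $\sfL\supseteq\sfK_0$ be thick. Suppose that $X\in\sfL$ and $\sigma(Y)\leq\sigma(X)$, so that $\sigma(X\oplus Y)=\sigma(X)$. Choose $n$ such that $X$ and $X\oplus Y$ lie in $\cA^{(n)}$. Applying Proposition~\ref{prop:extend} to the thick subcategory $\sfL\cap[\cA^{(n+1)}]$ of $[\cA^{(n+1)}]$ gives $X\oplus Y\in\sfL$, and so $Y\in\sfL$. Therefore $\sfL=\sfK_I$ for
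\[
I=\{s\in S\mid s\leq\sigma(X)\text{ for some }X\in\sfL\},
\]
which is an ideal because $\sfL$ is closed under finite sums. Thus our map is an isomorphism. The least ideal $I$ with $U\in\sfK_I$ is $\da\sigma(U)$, so this ideal corresponds to $\thick(U)$.

For a morphism $(f,\varphi)$, both $\Id(\varphi)$ and $\Thick(Qf)$ preserve joins. So naturality can be checked on the principal ideals $\da\sigma(U)$. There it follows from the equality $\sigma'((Qf)U)=\varphi(\sigma(U))$.
\end{proof}

\subsection{Realization}

It remains to find a starting point. For a semilattice $S$, let $\cS$ be the dg category with an object $e_s$ for each $s\in S$, with $\cS(e_s,e_s)=k$ and no other non-zero morphisms. Then $[\Tw\cS]\simeq\bigoplus_{s\in S}\Db(k)$, and
\[
\sigma\Big(\bigoplus_sV_s\otimes e_s\Big)=\bigvee\{s\mid V_s\neq0\}
\]
is a surjective support. A semilattice map $\varphi$ induces a morphism of supported dg categories by $e_s\mapsto e_{\varphi(s)}$.

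\begin{thm}\label{thm:main}
There is a functor $\cK$ from $\AlgLat$ to the category of pretriangulated dg categories over $k$, together with a natural isomorphism
\[
L\cong\Thick([\cK(L)]).
\]
\end{thm}

\begin{proof}
Let $S$ be the semilattice of compact elements of $L$ and put $\cK(L)=Q(\Tw\cS)$. Then $L\cong\Id(S)$ naturally, and Theorem~\ref{thm:classify} applies.
\end{proof}

\begin{cor}\label{cor:main}
Let $L$ be a complete lattice.
\begin{itemize}
\item[(a)] $L\cong\Thick(\sfK)$ for some essentially small triangulated category $\sfK$ if and only if $L$ is algebraic.
\item[(b)] $L\cong\Thick(\Dperf(R))$ for some dg $k$-algebra $R$ if and only if $L$ is algebraic and its top element is compact.
\end{itemize}
\end{cor}

\begin{proof}
The conditions are necessary by the description of the compact elements of $\Thick(\sfK)$. Sufficiency in (a) is Theorem~\ref{thm:main}.

If the top of $L$ is compact, then $\sfK=[\cK(L)]$ equals $\thick(P)$ for some object $P$. Let $R$ be the dg endomorphism algebra of $P$. By \cite{Keller}, the functor $\cK(L)(P,-)$ embeds $\sfK$ in $\Dperf(R)$ as a full triangulated subcategory, and every object $Z$ of $\Dperf(R)$ is a summand of an object of $\sfK$. In this situation $Z\oplus\Sigma Z$ is isomorphic to an object of $\sfK$ for every $Z$ \cite[Theorem~2.1]{Thomason}. It follows that intersecting with $\sfK$ gives an isomorphism $\Thick(\Dperf(R))\cong\Thick(\sfK)$, whose inverse is closure under summands.
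\end{proof}

One can also start from a category given in advance.

\begin{cor}\label{cor:relative}
Let $\cA$ be a pretriangulated dg category and let $\psi\colon\Thick([\cA])\to L$ be a map in $\AlgLat$. There are a pretriangulated dg category $\cA'$, a dg functor $f\colon\cA\to\cA'$, and an isomorphism $\Thick([\cA'])\cong L$ under which $\Thick(f)=\psi$.
\end{cor}

\begin{proof}
Let $S$ be the semilattice of compact elements of $L$. Then $A\mapsto\psi(\thick(A))$ is a support on $[\cA]$ with values in $S$. The homotopy category of $\Tw(\cA\sqcup\cS)$ is $[\cA]\oplus[\Tw\cS]$, and the join of the supports on the two factors is a surjective support on it. Put $\cA'=Q\Tw(\cA\sqcup\cS)$ and let $f$ be the natural functor. By Theorem~\ref{thm:classify}, $\Thick(f)$ and $\psi$ agree on compact elements, and both preserve joins.
\end{proof}

\section{Which spaces occur}\label{sec:spaces}

For a space $X$ we write $\cO(X)$ for its lattice of open subsets. A \emph{point} of a complete lattice $L$ is a map $p\colon L\to\two=\{0<1\}$ preserving arbitrary joins and finite meets. The points form a sober space $\pt(L)$ with open subsets $U_l=\{p\mid p(l)=1\}$, and $\pt(\cO(X))\cong X$ when $X$ is sober. The non-tensor spectrum of \cite[\S6]{GS} is $\Spcnt\sfK=\pt(\Thick(\sfK))$.

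\subsection{The distributive case}

\begin{cor}\label{cor:distributive}
The distributive lattices of the form $\Thick(\sfK)$ are, up to isomorphism, exactly the lattices $\cO(X)$ where $X$ is a sober space with a basis of quasi-compact open subsets. Such a lattice is realized by a category generated by one object if and only if $X$ is quasi-compact.
\end{cor}

\begin{proof}
If $\Thick(\sfK)$ is distributive, then it is isomorphic to $\cO(X)$ for a sober space $X$ by \cite[\S4.3]{GS}. The compact elements of $\cO(X)$ are the quasi-compact opens. So $\cO(X)$ is algebraic if and only if these form a basis, and its top is compact if and only if $X$ is quasi-compact. Now apply Corollary~\ref{cor:main}.
\end{proof}

\subsection{The general case}

Without distributivity, even the condition on quasi-compact opens disappears. To see this we insert diamonds into the lattice of ideals of $\cO(X)$ in order to destroy its unwanted points.

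\begin{thm}\label{thm:sober}
Every sober space $X$ is homeomorphic to $\Spcnt\Dperf(R)$ for some dg $k$-algebra $R$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:main} it suffices to find a semilattice $S$ with a greatest element such that $\pt(\Id(S))\cong X$.

Regard $\cO=\cO(X)$ as a semilattice. For an ideal $c$ of $\cO$, let $|c|$ be the union of its members. Then $c$ is principal if and only if $|c|\in c$. Let $S$ consist of $\cO$ together with three new elements $z_{c,1},z_{c,2},z_{c,3}$ for each non-principal ideal $c$. Define $r\colon S\to\cO$ by $r(u)=u$ for $u\in\cO$ and $r(z_{c,i})=|c|$. For distinct $s,t\in S$ declare that $s<t$ if
\[
t\in\cO\text{ and }r(s)\subseteq t,\qquad\text{or}\qquad t=z_{c,i}\text{ and }r(s)\in c.
\]
This is a partial order, with antisymmetry following from $|c|\notin c$, and $r$ is order preserving. The least element is $\varnothing$ and the greatest is $X$. If $s$ and $t$ are incomparable, then their common upper bounds are exactly the elements above $r(s)\cup r(t)$. So $S$ is a semilattice, and both $r$ and the inclusion $\cO\subseteq S$ preserve finite joins.

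Define $\rho\colon\Id(S)\to\cO$ by $\rho(I)=\bigcup_{s\in I}r(s)$. This map is surjective and preserves the top and all joins. If $z_{c,i}\in I$ then $c\subseteq I$, so $\rho(I)=|I\cap\cO|$. Consequently
\[
\rho(I)\cap\rho(J)=\bigcup\{u\cap v\mid u\in I\cap\cO,\ v\in J\cap\cO\}=\rho(I\cap J),
\]
and $\rho$ preserves finite meets.

We claim that every point $p$ of $\Id(S)$ factors through $\rho$. For an ideal $c$ of $\cO$, let $\bar c=r^{-1}(c)$ be the ideal of $S$ that it generates. If $c$ is principal, then $\bar c=\da|c|$. Otherwise, any two of the three ideals $\da z_{c,i}=\bar c\cup\{z_{c,i}\}$ have meet $\bar c$ and join $\da|c|$. Two of them must have the same value under $p$, and this is then also the value on their meet and on their join. In both cases $p(\bar c)=p(\da|c|)$. Given any $I\in\Id(S)$, take $c=I\cap\cO$. Then $|c|=\rho(I)$ and $\bar c\subseteq I\subseteq\da|c|$, so $p(I)=p(\da\rho(I))$. This proves the claim.

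Since $\rho$ is surjective and preserves joins and finite meets, the resulting map $\cO\to\two$ is unique and is a point. So composition with $\rho$ is a bijection $\pt(\cO)\to\pt(\Id(S))$. It matches $U_{\rho(I)}$ with $U_I$ and is therefore a homeomorphism.
\end{proof}

\section{Examples}

\begin{ex}
Every finite lattice is $\Thick(\Dperf(R))$ for some dg algebra $R$. So is the lattice with a top, a bottom, and $\kappa$ pairwise incomparable elements between them, for any cardinal $\kappa$. By functoriality, the automorphism group of any algebraic lattice $L$ acts on $\cK(L)$ by dg automorphisms, inducing its given action on $L$.
\end{ex}

\begin{ex}
The only quasi-compact open subset of $\mathbb R$ is the empty one. So $\cO(\mathbb R)$ is not a lattice of thick subcategories, although it is a spatial frame. Nevertheless $\mathbb R$ is the non-tensor spectrum of a dg algebra, necessarily one whose lattice of thick subcategories is not distributive.
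\end{ex}

\begin{ex}
Let $X=\mathbb N\sqcup\{u,v\}$, where a subset is open if it is contained in $\mathbb N$ or contains all but finitely many elements of $\mathbb N$. All points are closed and those of $\mathbb N$ are also open, so the irreducible closed subsets are the singletons and $X$ is sober. The quasi-compact opens are the finite subsets of $\mathbb N$ and the opens meeting $\{u,v\}$. They form a basis and include $X$. Hence $\cO(X)\cong\Thick(\Dperf(R))$ for some dg algebra $R$.

The quasi-compact opens $\mathbb N\cup\{u\}$ and $\mathbb N\cup\{v\}$ have intersection $\mathbb N$, which is not quasi-compact. So $\Dperf(R)$ has a generator and a distributive lattice of thick subcategories, but it has two finitely generated thick subcategories whose intersection is not finitely generated. The existence of such an example was suspected in \cite[\S4.4]{GS}. This particular lattice has countably many compact elements, so it is also within reach of the regular rings of \cite{Wehrung}.
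\end{ex}

\begin{ex}
Apply Corollary~\ref{cor:relative} to the map $\Thick([\cA])\to\two$ which sends every non-zero subcategory to $1$. We find that every pretriangulated dg category over $k$ admits a dg functor, killing no non-zero object of its homotopy category, to one with exactly two thick subcategories.
\end{ex}

\section{What remains}

Corollary~\ref{cor:main} leaves nothing to decide about lattices of thick subcategories in general. One can, however, ask for more of the realizing category. Our construction gives no bound on the degrees in which the dg algebra $R$ has cohomology.

\begin{qn}
Is every algebraic lattice with compact top of the form $\Thick(\Dperf(R))$ for an ordinary ring $R$?
\end{qn}

A positive answer would be a noncommutative counterpart of Hochster's theorem. In another direction, all the categories $[(\Tw\cS)^\infty]$ have finite dimensional graded Hom spaces, because Construction~\ref{con:plus} preserves this property. So every algebraic lattice is an interval $[\sfK_0,\sfK]$ in $\Thick(\sfK)$ for a Hom-finite category $\sfK$. We have no control over Hom-finiteness in the final quotient.

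\begin{qn}
Which algebraic lattices are realized by Hom-finite triangulated categories? Which finite lattices are realized by the perfect or bounded derived categories of finite dimensional algebras?
\end{qn}

For distributive lattices and algebraically closed $k$, the second question reduces to local algebras by \cite{GSOre}.

\end{document}
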